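\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\AAA}{\mathbf{A}}
\newcommand{\Syn}{\mathbf{Syn}}
\newcommand{\stp}{\mathrm{P}}
\newcommand{\Sq}{\mathrm{Sq}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\gr}{gr}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

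\title{The Adams spectral sequence across large gaps and Kuhn's local realization conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Which modules over the mod $p$ Steenrod algebra $\A$ occur as the cohomology of a space or a spectrum? The Hopf invariant one theorem is the prototype of a negative answer: outside a few low dimensions, a module consisting of two classes joined by a reduced power does not occur. In his work on spaces with finitely generated cohomology \cite{K95}, Kuhn was led to replace each of the two classes by a copy of an arbitrary finite module.

Let $x$ be the polynomial generator of $H^\ast(B\Z/p)$. Let $\Phi(k)$ be the submodule with basis $\{x^{p^j}: j\geq k\}$, and put $\Phi(k,l)=\Phi(k)/\Phi(l+1)$. If $M$ is finite and $k$ is large, $M\otimes\Phi(k,l)$ consists of widely separated copies of $M$, each carried isomorphically to the next by a single operation. Kuhn's local realization conjecture, in the form given in \cite[Section~1]{K08}, reads as follows.

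\begin{Conjecture}\label{conj}
Let $M\neq 0$ be a finite $\A$-module. For all sufficiently large $k$, no space or spectrum has cohomology $M\otimes\Phi(k,k+1)$.
\end{Conjecture}

Under conditions on the Bockstein, Kuhn excluded the modules he needed by means of the Hopf invariant one theorem and results of Mahowald and Ravenel on the Kervaire invariant. Jiang \cite{Jiang} derived further gap theorems from the Hopf invariant one theorem, again under restrictions on the module.

The known results for general $M$ concern spaces and the longer module $M\otimes\Phi(k,k+2)$, with $M$ unstable and concentrated in degrees $[\ell,m]$. At the prime $2$, Schwartz \cite{S98} and Kuhn \cite{K08} bounded $2^k$ by a linear function of $m$ and $\ell$. At odd primes, B\"uscher, Hebestreit, R\"ondigs and Stelzer \cite{BHRS} proved
\begin{equation}\label{eq:old}
2p^k\leq (p^2-1)m+p(m-\ell)
\end{equation}
provided that $M$ contains a \emph{desuspension class of even origin}. This means that some unstable desuspension of $M$ contains a class $v$ of degree $2i$ with $\stp^iv\neq0$. All these bounds grow when $M$ is suspended, so they give no information on spectra. Gaudens and Schwartz \cite{GS} proved at all primes that a space with finitely generated cohomology has finite cohomology, but their method does not apply to finite modules.

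To state our results, call $M$ \emph{Bockstein split} if the sequence of $\A$-modules
\begin{equation}\label{eq:split}
0\to \Sigma M\to H^\ast(S/p)\otimes M\to M\to 0
\end{equation}
splits, where $S/p$ is the Moore spectrum. Put
\[ \kappa_2=\tfrac18,\qquad \kappa_3=\tfrac89,\qquad \kappa_p=\tfrac{2(p-1)}{p}\quad\text{for } p\geq5. \]

\begin{Theorem}\label{thm:A}
Let $M$ be a finite $\A$-module concentrated in degrees $[\ell,m]$ which is not Bockstein split, and let $k\geq1$. If $X$ is a spectrum with
\[ H^\ast(X)\cong M\otimes\Phi(k,k+1), \]
then $\kappa_p\,p^k\leq m-\ell+1$.

The hypothesis holds for every $M\neq0$ if $p=2$. If $p$ is odd, it holds for every unstable $M$ with a desuspension class of even origin.
\end{Theorem}

In particular, \emph{Conjecture~\ref{conj} is true at the prime $2$}. In the situation of \cite{BHRS}, the theorem replaces \eqref{eq:old} by
\[ 2p^k\leq \frac{9\,(m-\ell+1)}{4p}, \]
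for spectra as well as spaces (Corollary~\ref{cor:three}). For $m=\ell$ it is exactly the Hopf invariant one theorem. Its linear order of growth is optimal (Example~\ref{ex}).

The second theorem makes no assumption on $M$.

\begin{Theorem}\label{thm:B}
Let $p$ be any prime and $M\neq0$ a finite $\A$-module. For all sufficiently large $k$, no spectrum has cohomology $M\otimes\Phi(k,k+p-1)$.
\end{Theorem}

At the prime $3$ this is the module of \cite{BHRS}, so the case of odd origin left open there is settled for $p=3$, although without an explicit bound on $k$. We do not prove Conjecture~\ref{conj} for Bockstein split modules at odd primes.

Theorem~\ref{thm:A} comes from the Adams differential on $h_k$, multiplied by the identity of $M$. For Bockstein split modules this obstruction vanishes. The obstruction behind Theorem~\ref{thm:B} is a differential of length $2p-2$, which we reach by letting $k$ tend to infinity. For this we use synthetic spectra \cite{Pst}, together with ultraproducts in the manner of Barthel, Schlank and Stapleton \cite{BSS}. The number $p-1$ reflects the $\alpha_1$-obstruction to coherent multiplications on $S/p$, known from work of Toda and exploited by Schwede \cite{Schwede}. As in \cite{S98,K08,BHRS}, the finiteness of $M$ finally enters through a highest nonzero operation.

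Section~\ref{sec:ext} collects the algebraic input. Section~\ref{sec:limit} constructs the limiting spectral sequences, and Section~\ref{sec:diff} determines two of their differentials. The nonrealization theorems are proved in Section~\ref{sec:nonr}. Of the preceding sections, the proof of Theorem~\ref{thm:A} uses only Proposition~\ref{prop:low}. Two algebraic proofs are deferred to the appendices.

\subsection{Notation and conventions}

Cohomology is reduced and has coefficients in $\FF_p$, and $H=H\FF_p$. Modules are graded, and finite means finite-dimensional. Spectra are bounded below. A spectrum with finite cohomology has the same $p$-completion as a finite spectrum with one cell for each basis element of its cohomology: use a homology decomposition, whose attaching maps are torsion. We always pass to such a model.

$\Ext$ is taken over $\A$ unless indicated otherwise, and $\Ext^{s,t}(N)$ abbreviates $\Ext^{s,t}(N,\FF_p)$. The classes $a_0,h_k,b_{k-1}\in\Ext(\FF_p)$ are the usual ones, with $a_0=h_0$ and $b_{k-1}=h_{k-1}^2$ if $p=2$. Both $h_k$ and $b_{k-1}$ have internal degree $n_k$, where $n_k=2(p-1)p^k$ for odd $p$ and $n_k=2^k$ for $p=2$. In the Adams spectral sequence of the sphere,
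\begin{equation}\label{eq:adams}
d_2(h_k)=a_0b_{k-1}\qquad(k\geq1)
\end{equation}
up to a unit, which we absorb into $b_{k-1}$; see \cite{Adams,Liu} and \cite[VI.1]{BMMS}.

\section{Ext groups across a gap}\label{sec:ext}

For odd $p$ we use the May filtration in the form of \cite[Section~3.2]{Rav}. It is the multiplicative filtration of the cobar complex in which $\xi_n^{p^a}$ has weight $2n-1$ and $\tau_n$ has weight $2n+1$. Its $E_1$-term is
\[ E(h_{n,a})\otimes\FF_p[b_{n,a}]\otimes\FF_p[a_n]. \]
The generators have bidegrees $(1,2p^{n+a}-2p^a)$, $(2,2p^{n+a+1}-2p^{a+1})$ and $(1,2p^n-1)$ respectively. For the algebra of reduced powers one omits the $a_n$.

\begin{Proposition}\label{prop:low}
Let $k\geq1$ and $w+1<\kappa_pp^k$. If $L$ is a finite module concentrated in degrees $[-w,w]$, then the map
\[ \Ext^{2,1}(L)\oplus\Ext^{1,1}(L)\to\Ext^{3,n_k+1}(L),\qquad (\alpha,\alpha')\mapsto h_k\alpha+b_{k-1}\alpha' \]
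is injective.
\end{Proposition}

\begin{proof}
The same formula defines maps
\[ \mu^s\colon\Ext^{s-1,u}(L)\oplus\Ext^{s-2,u}(L)\to\Ext^{s,n_k+u}(L), \]
which commute up to sign with connecting homomorphisms. We show for $u=1$ that $\mu^s$ is bijective for $s\leq2$ and injective for $s=3$. This property is preserved under extensions by the five lemma. It therefore suffices to prove it for $L=\FF_p$ and all $u$ with $|u|<\kappa_pp^k$.

Let $p=2$, so that $k\geq4$ and $|u|<2^{k-3}$. By \cite[Theorem~2.5.1]{Adams}, the $h_i$ form a basis of $\Ext^1$, and the $h_ih_j$ with $i\leq j\neq i+1$ form a basis of $\Ext^2$. The only relations among triple products are those generated by $h_ih_{i+1}=0$, $h_i^2h_{i+2}=h_{i+1}^3$ and $h_ih_{i+2}^2=0$. The basis elements with $s\leq 2$ in degree $2^k+u$ are thus among $h_k$, $h_{k-1}^2$ and $h_ih_k$ with $i\leq k-4$, so $\mu^s$ is bijective for $s\leq 2$. The map $\mu^3$ sends a basis to products $h_ih_jh_k$ and $h_ih_{k-1}^2$ with $i\leq j\leq k-4$ and $j\neq i+1$. These are linearly independent.

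Now let $p$ be odd, so that $|u|<n_k/p$. Every May generator other than $h_{1,k}$ and $b_{1,k-1}$ has internal degree either less than $2p^k\leq n_k/2$ or at least $n_k+n_k/p$.

Suppose $u\geq0$. Multiplication by the standard cocycles for $h_k$ and $b_{k-1}$ is a filtered chain map inducing $\mu$. On May $E_1$-terms it is injective, because $u<n_k$. It is surjective in cohomological degrees $s\leq2$ by the preceding observation. Its mapping cone is therefore acyclic in degrees $s\leq 2$, which is the claim.

Suppose $u<0$. We must show that $\Ext^{s,n_k+u}(\FF_p)=0$ for $s\leq2$. A May monomial with $s\leq 2$ and internal degree less than $n_k$ has internal degree less than $4p^k$. For $p\geq5$ this suffices, since $4p^k\leq n_k-n_k/p$. For $p=3$ we use Liulevicius' computation \cite{Liu}. With $q=2(p-1)$, the group $\Ext^2$ is concentrated in the internal degrees
\[ 2,\quad 2q+1,\quad qp^i+1,\quad q(p^i+p^j)\ (j\geq i+2),\quad qp^{i+1},\quad qp^i(p+2),\quad qp^i(2p+1), \]
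and $\Ext^1$ in the degrees $1$ and $qp^i$. For $p=3$, those which are smaller than $n_k$ are at most $\frac79n_k=n_k-\kappa_33^k$.
\end{proof}

The next two statements are needed for Theorem~\ref{thm:B}. The first says that extensions on widely different scales do not interact. They are proved in Appendices~\ref{app:sep} and~\ref{app:phi}.

\begin{Proposition}\label{prop:sep}
Let $p$ be odd, let $N,N'$ be finite modules and let $s,t\in\Z$. There is an integer $c$ such that, for all finite modules $W,W'$ concentrated in degrees divisible by $2p^c$, the tensor product
\[ \bigoplus_{a+b=s}\Ext^{b,t}(N,N')\otimes\Ext^{a,0}(W,W')\to\Ext^{s,t}(N\otimes W,N'\otimes W') \]
is an isomorphism. Moreover, $c$ can be chosen so that $\Ext^{s,0}(W,W')$ is the same over $\A$ and over the algebra $\A/(\beta)$ of reduced powers.
\end{Proposition}

\begin{Proposition}\label{prop:phi}
Let $p$ be odd, $\Phi=\Phi(k,k+p-1)$ and $\Lambda_k^s=\Ext^{s,0}(\Phi,\Phi)$. For large $k$ there is a class $z\in\Lambda_k^2$ with $z^{p-1}\neq0$ such that $1,z,\dots,z^{p-2}$ is a basis of $\bigoplus_{s<2p-2}\Lambda_k^s$.
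\end{Proposition}

The class $z$ is analogous to the two-dimensional generator of the Mac Lane cohomology of $\FF_p$ \cite{FLS}.

\section{A limit of Adams spectral sequences}\label{sec:limit}

In this section and the next, $p$ is odd.

\subsection{Definitions}

Let $\Syn$ be the category of $H$-synthetic spectra. We use the following facts from \cite[Section~4]{Pst}, \cite[Section~9]{BHS1} and \cite[Appendix~C]{BHS2}.

\begin{enumerate}
\item[(S1)] $\Syn$ is a compactly generated, presentably symmetric monoidal stable $\infty$-category. There is a symmetric monoidal functor $\nu$ from spectra to $\Syn$ which preserves filtered colimits and takes finite spectra to compact generators. Write $[1]$ for the suspension and put $Z(t)=Z\otimes\nu S^t[-t]$. There is a natural map $\tau\colon Z(-1)\to Z$. The twists and $\tau$ come from a symmetric monoidal action of filtered spectra. Hence
\[ F^t(Z,Z')=\map(Z(t),Z') \]
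is a decreasingly filtered spectrum, and composition is a filtered pairing.
\item[(S2)] The cofiber $C\tau$ is a commutative algebra. A finite $\A$-module $N$ determines, contravariantly, a compact $C\tau$-module $\langle N\rangle$. This is compatible with tensor products and exact sequences, and
\[ \pi_{t-s}\map_{C\tau}(\langle N\rangle(t),\langle N'\rangle)=\Ext^{s,t}(N',N). \]
One has $\nu Z/\tau=\langle H^\ast Z\rangle$ for finite $Z$, and $\nu H/\tau$ is the colimit of the $\langle\A/\A^{>a}\rangle$.
\item[(S3)] For finite $Z,Z'$, the spectral sequence of $F^\bullet(\nu Z,\nu Z')$ is, up to sign, the Adams spectral sequence with the page numbers lowered by one.
\item[(S4)] For an $H$-module $Z$, the filtered spectrum $F^\bullet(\nu S^0,\nu Z)$ is the tower $Z_{\geq\bullet}$ of connective covers.
\end{enumerate}

Let $\Uc$ be a nonprincipal ultrafilter on the positive integers, let $\Syn^\omega$ be the subcategory of compact objects, and put
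\[ \D=\mathrm{Ind}\Bigl(\operatorname*{colim}_{U\in\Uc}\prod_{k\in U}\Syn^\omega\Bigr). \]
This is again presentably symmetric monoidal and stable. A sequence of compact synthetic spectra, defined for $k$ in some member of $\Uc$, is a compact object of $\D$. Groups of maps between such objects are ultraproducts. Constant sequences give a symmetric monoidal functor $\Syn\to\D$ preserving colimits. Let $\HH$ be the image of $\nu H$, and put $\AAA=\HH/\tau$.

Twists, $\tau$ and $F^\bullet$ make sense in $\D$. Writing $\gr^t=F^t/F^{t+1}$, we obtain spectral sequences with
\begin{align*}
E_1^{s,t}(Z,Z')&=\pi_{t-s}\gr^t(Z,Z')=\pi_{t-s}\map_{C\tau}\bigl((Z/\tau)(t),Z'/\tau\bigr),\\
d_n&\colon E_n^{s,t}\to E_n^{s+n+1,t+n}.
\end{align*}
They satisfy the Leibniz rule for composition. We call $s$ the \emph{row}. If $Z'$ is $\tau$-complete, the filtration $F^\bullet(Z,Z')$ is complete.

A sequence of $\A$-modules of bounded dimension defines a $C\tau$-module in $\D$. Such a module is built from finitely many objects $(\nu S^{d_k})_k/\tau$. Maps between these $C\tau$-modules are therefore ultraproducts of Ext groups. We put
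\[ S_j=(\nu S^{2p^{k+j}})_k,\qquad V_j=\langle\Phi(k,k+j)\rangle_k,\qquad V=V_{p-1},\qquad \Lambda^s=\prod\nolimits_{\Uc}\Lambda_k^s. \]
There are cofiber sequences $V_{j-1}\to V_j\to S_j/\tau$, with $V_{-1}=0$. The algebra $\Lambda$ inherits the description in Proposition~\ref{prop:phi}.

\subsection{Properties}

We write $\langle\A\rangle=\AAA$.

\begin{Lemma}\label{lem:E1}
Let $W,W'$ be among the objects $V_j$ and $S_j/\tau$. Let $N$ be a finite module, independent of $k$, or $N=\A$. Then
\[ \pi_{t-s}\map_{C\tau}\bigl((\langle N\rangle\otimes W)(t),\AAA\otimes W'\bigr)\cong N^{-t}\otimes\pi_{-s}\map_{C\tau}(W,W'). \]
\end{Lemma}

\begin{proof}
For finite $N$ the source is compact, so we may replace $\AAA$ by $\langle\A/\A^{>a}\rangle$ and take the colimit over $a$. Apply Proposition~\ref{prop:sep} for each fixed $a$. For large $a$, the group $\Ext^{b,t}(\A/\A^{>a},N)$ is $N^{-t}$ if $b=0$ and zero otherwise. For $N=\A$, pass to the limit over the quotients $\A/\A^{>a}$. This tower is eventually constant in each bidegree.
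\end{proof}

\begin{Lemma}
There is a $\tau$-complete $\HH$-module $K$ with $K/\tau\simeq\AAA\otimes V$ as $\AAA$-modules.
\end{Lemma}

\begin{proof}
Suppose $K_{j-1}$ is a $\tau$-complete $\HH$-module with reduction $\AAA\otimes V_{j-1}$, starting with $K_{-1}=0$. By Lemma~\ref{lem:E1}, $E_1^{s,t}(S_j,K_{j-1})$ vanishes for $t\neq0$. Completeness gives $F^1(S_j,K_{j-1})=0$. Hence the attaching map $(S_j/\tau)[-1]\to V_{j-1}\to\AAA\otimes V_{j-1}$ lifts to a map $S_j[-1]\to K_{j-1}$. Extend it $\HH$-linearly, and let $K_j$ be the $\tau$-completion of the cofiber. Put $K=K_{p-1}$.
\end{proof}

If $Z/\tau\simeq\langle N\rangle\otimes V$, Lemma~\ref{lem:E1} gives
\begin{equation}\label{eq:E1}
E_1^{s,t}(K,K)=\A^{-t}\otimes\Lambda^s,\qquad E_1^{s,t}(Z,K)=N^{-t}\otimes\Lambda^s.
\end{equation}
Composition is given by the action of $\A$ on $N$ and the product of $\Lambda$. The elements of $\Lambda=E_1^{\ast,0}(K,K)$ are permanent cycles, because $F^1(K,K)=0$.

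Let $R^\bullet$ be the filtered ring spectrum $(H\wedge H)_{\geq\bullet}$. Its associated graded is the dual Steenrod algebra $\A_\ast$.

\begin{Lemma}\label{lem:bimod}
\begin{enumerate}
\item $F^\bullet(K,K)$ is an $R^\bullet$-module. The induced action of $\A_\ast$ on $\A\otimes\Lambda$ is the action on the first factor given by $\langle a\theta,a'\rangle=\pm\langle\theta,aa'\rangle$. All differentials commute with it, up to the usual sign.
\item There is a map of $R^\bullet$-modules $F^\bullet(K,K)\to\bar F^\bullet$ which on $E_1$-terms is the quotient by $\A^0\otimes\Lambda^{\geq2p-1}$, and $\bar F^1=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The $\HH$-module structures of source and target make the internal mapping object $\hom(K,K)$ an $\HH\otimes\HH$-module. By (S4), $R^\bullet$ then acts on $F^\bullet(K,K)$. Modulo $\tau$ both module structures come from the factor $\AAA$, and $\hom(\AAA,\AAA)=\hom_{\AAA}(\AAA\otimes\AAA,\AAA)$. This identifies the action and proves (1).

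Let $F_{\HH}^\bullet$ be the filtered spectrum of $\HH$-linear self maps of $K$. The forgetful map $F_{\HH}^\bullet\to F^\bullet(K,K)$ is $R^\bullet$-linear. Since $\HH$ is commutative, $R^\bullet$ acts on its source through the multiplication $R^\bullet\to H_{\geq\bullet}$. The $E_1$-term of the source consists of the $C\tau$-linear maps $V\to\AAA\otimes V$. By Lemma~\ref{lem:E1} it is $\Lambda$, concentrated in $t=0$, and it maps isomorphically to $\A^0\otimes\Lambda$. By completeness, $F_{\HH}^\bullet$ is an $H$-module placed in filtration zero. It therefore splits as the sum of the modules $\Sigma^{-s}H\otimes\Lambda^s$. Let $\bar F^\bullet$ be the cofiber of the map from the summands with $s\geq2p-1$ to $F^\bullet(K,K)$.
\end{proof}

\section{Some differentials}\label{sec:diff}

We determine the differentials on $\beta$ and on the reduced powers in $E_\ast(K,K)$. The first is a translation of \eqref{eq:adams}.

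\begin{Proposition}\label{prop:beta}
The class $d_1(\beta)\in\Lambda^2$ is nonzero.
\end{Proposition}

\begin{proof}
Put $G^t=F^t/F^{t+2}$. Let $\tilde a\colon S_0(1)\to S_0$ represent $a_0$, let $Z$ be its cofiber, and let $\pi\colon Z\to S_0(1)[1]$ be the projection. Then $Z/\tau=\langle H^\ast(S/p)\rangle\otimes S_0/\tau$.

By Lemma~\ref{lem:E1} and connectivity, $E_1(S_0,K)$ is $\FF_p$ in bidegree $(0,0)$, and $E_1(Z,K)$ is $H^\ast(S/p)$ in row $0$. The generator of the former lifts to a map $g\colon S_0\to K$. As $F^1(S_0,K)=0$, the map $g$ extends to $g'\colon Z\to K$. Also, $E_1(S_1,K)$ is concentrated in $t=0$, where it is the ultraproduct of the groups
\[ \Ext^{s,0}\bigl(\Phi(k,k+1),\Sigma^{2p^{k+1}}\FF_p\bigr). \]
The classes $h_k$ and $b_{k-1}$ define $h\in E_1^{1,0}(S_1,S_0)$ and $b\in E_1^{2,0}(S_1,S_0)$. The long exact sequence of the extension $\Phi(k,k+1)$ shows that $E_1^{1,0}(S_1,K)=0$ and $gb\neq0$.

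By \eqref{eq:adams} and (S3), $d_1h=\pm\tilde ab$. Combine the cofiber sequence $\gr^1\to G^0\to\gr^0$ with the cofiber sequence defining $Z$. In the resulting $3\times3$ diagram, this equation yields a class $\tilde h\in\pi_{-1}G^0(S_1,Z)$ such that $\pi\tilde h$ is the image of $\pm b$ under $\gr^0(S_1,S_0)\to G^{-1}(S_1,S_0)$.

Suppose that $d_1\beta=0$, and lift $\beta$ to $\tilde\beta\in\pi_{-1}G^{-1}(K,K)$. Then $\tilde\beta g'=\pm g\pi$ in $\pi_{-1}G^{-1}(Z,K)$, because this holds in $\gr^{-1}$ and $E_1^{1,0}(Z,K)=0$. On the other hand, $g'\tilde h$ lies in $\pi_{-1}G^0(S_1,K)$, which vanishes because $E_1^{1,0}(S_1,K)$ and $E_1^{2,1}(S_1,K)$ do. Hence $g\pi\tilde h=0$. In other words, $gb$ maps to zero in $\pi_{-2}G^{-1}(S_1,K)$. The kernel of this map is a quotient of $E_1^{0,-1}(S_1,K)=0$. Thus $gb=0$, a contradiction.
\end{proof}

From now on we normalize the generator of $\Lambda^2$ by $z=d_1(\beta)$. Let $Z\in\D$ satisfy $Z/\tau\simeq\langle N\rangle\otimes V$, with $N$ finite or $N=\A$. Define a map $\sigma_N\colon N\to N$ of degree $-1$ by
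\[ d_1(v)=\sigma_N(v)\otimes z\quad\text{in } E_1(Z,K). \]
The notation $\sigma_\A$ refers to $Z=K$. The Leibniz rule gives
\begin{equation}\label{eq:leib}
\sigma_N(\theta v)=\sigma_\A(\theta)v\pm\theta\sigma_N(v)\qquad(\theta\in\A,\ v\in N),
\end{equation}
with the sign $+$ if $\theta$ has even degree.

\begin{Lemma}\label{lem:rows}
One has $\ker\sigma_N=\im\sigma_N$. Row $0$ of $E_{2p-3}(Z,K)$ is $\ker\sigma_N$, and row $2p-2$ embeds in $(N\otimes\Lambda^{2p-2})/(\im\sigma_N\otimes z^{p-1})$. Consequently, every linear form $\epsilon$ on $\Lambda^{2p-2}$ defines an endomorphism
\[ \varphi_N=(\sigma_N\otimes\epsilon)\circ d_{2p-3}\colon\ker\sigma_N\to\ker\sigma_N \]
of degree $-(2p-2)$.
\end{Lemma}

\begin{proof}
As $z$ is a permanent cycle, $d_1(v\otimes z^j)=\sigma_N(v)\otimes z^{j+1}$. Since $d_1d_1=0$ and $z^2\neq0$, it follows that $\sigma_N^2=0$. If $\sigma_N(v)=0$, then \eqref{eq:leib} with $\theta=\beta$ gives $v=\sigma_N(\beta v)$. So $\sigma_N$ is exact. By Proposition~\ref{prop:phi}, the rows $0<s<2p-2$ of $E_2$ vanish. Hence for $1<n<2p-3$ no differential $d_n$ leaves row $0$ or enters row $2p-2$.
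\end{proof}

\begin{Proposition}\label{prop:P}
One has $\sigma_\A(\stp^i)=0$ for all $i$. For a suitable $\epsilon$ there is a scalar $c\neq0$ with $\varphi_\A(\stp^i)=c\,\stp^{i-1}$ for all $i\geq1$.
\end{Proposition}

\begin{proof}
The maps $\sigma_\A$ and $\varphi_\A$ commute up to sign with $\A_\ast$, by Lemma~\ref{lem:bimod}. For $a\in\A_\ast$ of the appropriate degree we get
\[ \langle\sigma_\A\theta,a\rangle=\pm\langle\sigma_\A(a\theta),1\rangle=\pm\langle\theta,a\tau_0\rangle. \]
As $\stp^i$ is dual to $\xi_1^i$ in the monomial basis, $\sigma_\A(\stp^i)=0$. If $a$ has degree $(i-1)(2p-2)$, then $a\stp^i=\langle\stp^{i-1},a\rangle\stp^1$. The same calculation therefore gives $\varphi_\A(\stp^i)=c\,\stp^{i-1}$, where $c=\varphi_\A(\stp^1)$. Write $d_{2p-3}(\stp^1)=\beta\otimes y$ with $y\in\Lambda^{2p-2}$. Then $c=\epsilon(y)$, and it remains to show that $y\neq0$.

Let $Q=\bar F^{-(2p-2)}$, a module over $R^0=H\wedge H$. Its homotopy is computed by the part $-(2p-2)\leq t\leq0$ of the spectral sequence of $\bar F^\bullet$. Recall that $\A^u=0$ for $1<u<2p-2$. The classes of total degree $t-s>-(2p-2)$ are therefore spanned by the $z^j$ and $\beta z^j$ with $0\leq j\leq p-2$. Since $d_1(\beta z^j)=z^{j+1}\neq0$, the only nonzero group $\pi_nQ$ with $n>-(2p-2)$ is $\pi_0Q=\FF_p$, generated by $1$.

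Suppose that $y=0$. The differential $d_n(\stp^1)$ is represented in $\A^{2p-2-n}\otimes\Lambda^{n+1}$, so it can be nonzero only for $n=2p-3$ or $n=2p-2$. The first possibility is excluded by assumption, and the target of the second has been removed in $\bar F^\bullet$. So $\stp^1$ lifts to a class $\theta\in\pi_{-(2p-2)}Q$. The element $\xi_1\in\pi_{2p-2}R^{2p-2}$ takes $\theta$ to a class in $\pi_0\bar F^0$ detected by $\xi_1\stp^1=1$. Hence $\xi_1\theta\neq0$ in $\pi_0Q$.

However, the $H\wedge H$-module $Q_{\geq-(2p-2)}$ is an extension of a sum of copies of $\Sigma^{-(2p-2)}H$ by $H$. The components of its $k$-invariant lie in
\[ \pi_{-(2p-1)}\map_{H\wedge H}(H,H)=\mathrm{Hom}\bigl(\mathrm{THH}_{2p-1}(\FF_p),\FF_p\bigr). \]
This group is zero, because $\mathrm{THH}_\ast(\FF_p)$ is concentrated in even degrees by B\"okstedt's theorem (see \cite{BCS}). So the extension splits and $\xi_1\theta=0$, a contradiction.
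\end{proof}

\section{Nonrealization results}\label{sec:nonr}

We begin with the second assertion of Theorem~\ref{thm:A}.

\begin{Lemma}\label{lem:split}
Let $M\neq0$ be finite. If $p=2$, or if $p$ is odd and $M$ is unstable with a desuspension class of even origin, then $M$ is not Bockstein split.
\end{Lemma}

\begin{proof}
Let $1$ and $e=\beta1$ be the basis of $H^\ast(S/p)$. A splitting of \eqref{eq:split} has the form $v\mapsto1\otimes v+e\otimes\sigma v$, with $\sigma$ of degree $-1$.

For $p=2$, the Cartan formula gives $\sigma\Sq^{i+1}+\Sq^{i+1}\sigma=\Sq^i$ for all $i\geq0$. This is impossible for the largest $i$ such that $\Sq^i$ acts nontrivially on $M$.

For odd $p$ it gives $\sigma\beta+\beta\sigma=1$ and $\sigma\stp^i=\stp^i\sigma$. If $v$ has degree $2i$ in an unstable desuspension of $M$, then
\[ \stp^iv=\sigma(\beta\stp^iv)+\beta(\stp^i\sigma v), \]
and both summands vanish by instability.
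\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Put $w=m-\ell$, and suppose that $w+1<\kappa_pp^k$. Then there is a gap between the two copies of $M$ in $H^\ast(X)$. A skeleton in this gap yields, after a shift, a cofiber sequence
\[ Y\to X\to\Sigma^{n_k}Y'\qquad\text{with}\qquad H^\ast(Y)\cong M\cong H^\ast(Y'). \]
It is short exact in cohomology, with extension class a unit multiple of $h_k\cdot1_M$ in $\Ext^{1,n_k}(M,M)$. This class detects the connecting map. It is therefore a cycle in the Adams spectral sequence for maps from $Y'$ to $Y$.

That spectral sequence is a module over the one for the sphere, so \eqref{eq:adams} gives
\[ 0=d_2(h_k\cdot1_M)=b_{k-1}\cdot(a_0\cdot1_M)\pm h_k\cdot d_2(1_M). \]
Now $\Ext(M,M)=\Ext(L)$, where $L=M\otimes M^\ast$ is concentrated in degrees $[-w,w]$. Proposition~\ref{prop:low} shows that $a_0\cdot1_M=0$. But $a_0\cdot1_M$ is the class of the extension \eqref{eq:split}, so $M$ is Bockstein split, contrary to the hypothesis.
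\end{proof}

\begin{Corollary}\label{cor:three}
Let $M$ be as in Theorem~\ref{thm:A} and $k\geq0$. If $M\otimes\Phi(k,k+2)$ is the cohomology of a space or a spectrum, then $\kappa_p\,p^{k+1}\leq m-\ell+1$.
\end{Corollary}

\begin{proof}
Otherwise $m-\ell+1<\kappa_pp^{k+1}\leq n_k$, so there is a gap above the first copy of $M$. Collapsing a skeleton in this gap realizes $M\otimes\Phi(k+1,k+2)$, which contradicts Theorem~\ref{thm:A}.
\end{proof}

Since $\kappa_p\geq\frac89$ for odd $p$, this gives the inequality announced in the introduction, which implies \eqref{eq:old}.

\begin{Example}\label{ex}
Let $C$ be the cofiber of $\alpha_1$ if $p$ is odd, and of $2$ if $p=2$. Let $J_n$ be the $n$-th stage of the stable James construction on the bottom cell $S^0\to C$. Its homology has a basis $1,y,\dots,y^n$, with coaction determined by $y\mapsto1\otimes y+\xi_1\otimes1$. Multiplication is an isomorphism of comodules
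\[ \mathrm{span}\{1,y,\dots,y^{p^k-1}\}\otimes\mathrm{span}\{1,y^{p^k}\}\cong H_\ast(J_{2p^k-1}). \]
Hence a suspension of $J_{2p^k-1}$ realizes $M\otimes\Phi(k,k+1)$ for $M=H^\ast(J_{p^k-1})$. This module is not Bockstein split, since for odd $p$ its Bockstein is zero. It has $m-\ell=n_0(p^k-1)$. So in Theorem~\ref{thm:A} the constant $\kappa_p$ cannot be raised above $n_0$, which is $1$ for $p=2$ and $2(p-1)$ otherwise.
\end{Example}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For $p=2$ this is contained in Theorem~\ref{thm:A}. Let $p$ be odd, and suppose that there are finite spectra $X_k$ with cohomology $M\otimes\Phi(k,k+p-1)$ for infinitely many $k$. Choose $\Uc$ to contain the set of these $k$. Then $X=(\nu X_k)_k$ is an object of $\D$ with $X/\tau\simeq\langle M\rangle\otimes V$.

Apply Lemma~\ref{lem:rows} to $X$, with $\epsilon$ as in Proposition~\ref{prop:P}. Put $M'=\ker\sigma_M=\im\sigma_M$, which is nonzero because $M$ is. By \eqref{eq:leib} and Proposition~\ref{prop:P}, the reduced powers commute with $\sigma_M$, so they act on $M'$. For $v\in M'$ the Leibniz rule reads
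\[ d_{2p-3}(\stp^iv)=d_{2p-3}(\stp^i)\,v+\stp^i\,d_{2p-3}(v). \]
Apply $\sigma_M\otimes\epsilon$. As $\sigma_M(\theta v)=\sigma_\A(\theta)v$ for all $\theta\in\A$ by \eqref{eq:leib}, we obtain
\[ \varphi_M\stp^i-\stp^i\varphi_M=\varphi_\A(\stp^i)=c\,\stp^{i-1}\quad\text{on } M',\qquad c\neq0. \]
Since $M'$ is finite and nonzero, we can choose $i\geq1$ maximal such that $\stp^{i-1}$ acts nontrivially on $M'$. Then the left side vanishes and the right side does not.
\end{proof}

Passing to subquotients of a cell structure gives the following stable statement.

\begin{Corollary}
If $M\neq0$ is finite and $j\geq0$, no spectrum has cohomology $M\otimes\Phi(j)$.\qed
\end{Corollary}

What remains open is the case of a Bockstein split module $M$ at an odd prime, tensored with $\Phi(k,k+r)$ for $1\leq r\leq p-2$. For $p\geq5$ this includes part of the odd origin case of \cite{BHRS}. Our argument needs $z^{p-1}\neq0$, whereas $z^{r+1}=0$ for $\Phi(k,k+r)$. For $M=H^\ast(S/p)$ and $r=1$, the question is already bound up with the odd primary Kervaire invariant problem \cite{Rav78}.

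\appendix

\section{Separation of scales}\label{app:sep}

This appendix proves Proposition~\ref{prop:sep}, so $p$ is odd. Let $P_e$ be the quotient Hopf algebra of $\A$ dual to $\FF_p[\xi_1^{p^e},\xi_2^{p^e},\dots]$. It is a regraded copy of $P_0=\A/(\beta)$, concentrated in degrees divisible by $2p^e$. It acts on $\Phi(e)$, which is the corresponding regraded copy of $\Phi(0)$.

Let $\Nc_e$ be the smallest class of $P_e$-modules which contains all shifts of the tensor powers $\Phi(e)^{\otimes f}$, $f\geq0$, and is closed under subquotients and extensions. It is also closed under tensor products.

\begin{Lemma}\label{lem:fg}
Every module in $\Nc_e$ is finitely generated.
\end{Lemma}

\begin{proof}
Submodules of finitely generated unstable modules are finitely generated \cite[Theorem~1.8.1]{S94}. So it suffices to show that $\Phi(0)^{\otimes f}$ is finitely generated.

Consider a monomial $x^{p^{a_1}}\otimes\dots\otimes x^{p^{a_f}}$ with $\max a_i$ large compared with $f$. There is then a long run of integers below $\max a_i$ containing no $a_i$. Hence there is a $j$ with $1\leq j\leq\max a_i$ and $\sum_{a_i<j}p^{a_i}<p^{j-1}$. Lower each $a_i\geq j$ by one and apply $\stp^D$, where $D=\sum_{a_i\geq j}p^{a_i-1}$. Only powers divisible by $p^{j-1}$ act nontrivially on the lowered factors, and only powers smaller than $p^{j-1}$ on the others. By the Cartan formula we recover the given monomial. Thus all but finitely many monomials are decomposable.
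\end{proof}

\begin{Lemma}\label{lem:closed}
Let $\Gamma$ be the Hopf algebra kernel of $\A\to P_{e'}$ and $N$ a finite $\A$-module. Alternatively, let $\Gamma$ be the kernel of $P_e\to P_{e'}$ and $N\in\Nc_e$. In both cases $\Tor_b^\Gamma(\FF_p,N)\in\Nc_{e'}$ for every $b$.
\end{Lemma}

\begin{proof}
By the Cartan--Eilenberg spectral sequence it suffices to treat $\A\to P_0$ and $P_e\to P_{e+1}$. In both cases $N$ has a finite filtration whose quotients have trivial $\Gamma$-action and lie in $\Nc_{e'}$. In the first case, filter by degree. In the second, use the filtration of $\Phi(e)^{\otimes f}$ induced by $\Phi(e+1)\subset\Phi(e)$. As $\Nc_{e'}$ is closed under extensions, subquotients and tensor products, we may assume $N=\FF_p$.

The kernel of $\A\to P_0$ is exterior on the span $W$ of the Milnor primitives. Evaluation on the generator of $H^1(B\Z/p)$ identifies $W$, under conjugation, with a shift of $\Phi(0)$. The module $\Tor_b^\Gamma(\FF_p,\FF_p)$ is the $b$-th divided power of $W$, so it lies in $\Nc_0$.

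The kernel of $P_e\to P_{e+1}$ is commutative. It is a polynomial algebra truncated at height $p$ on the span $W$ of the primitives dual to the $\xi_n^{p^e}$. Evaluation on $x^{p^e}$ identifies $W$ with a shift of $\Phi(e+1)$. The cohomology of $\Gamma$ is naturally the tensor product of the exterior algebra on $W^\ast$ and the symmetric algebra on the Frobenius twist of $W^\ast$ \cite[I.4.27]{Jan}. The Frobenius twist of $W$ is a shift of $\Phi(e+2)\subset\Phi(e+1)$. Hence $\Tor_b^\Gamma(\FF_p,\FF_p)\in\Nc_{e+1}$.
\end{proof}

\begin{Lemma}\label{lem:vanish}
Let $N\in\Nc_e$ be concentrated in positive degrees. For every $s$ there is a $c$ such that $\Tor_s^{P_e}(\FF_p,N)$ vanishes in all degrees divisible by $2p^c$.
\end{Lemma}

\begin{proof}
We use induction on $s$, for all $e$ and $N$ at once. By Lemma~\ref{lem:fg} there is an $e'\geq e$ such that $N$ is generated in degrees less than $2p^{e'}$. Let $\Gamma$ be the kernel of $P_e\to P_{e'}$, put $T_b=\Tor_b^\Gamma(\FF_p,N)$, and consider the spectral sequence
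\[ \Tor_a^{P_{e'}}(\FF_p,T_b)\Longrightarrow\Tor_{a+b}^{P_e}(\FF_p,N). \]
The modules $T_b$ are concentrated in positive degrees and lie in $\Nc_{e'}$ by Lemma~\ref{lem:closed}. The induction hypothesis thus applies to the terms with $a+b=s$ and $b>0$. The module $T_0$ is generated over $P_{e'}$ in degrees strictly between $0$ and $2p^{e'}$. It therefore vanishes in all degrees divisible by $2p^{e'}$, and so do its Tor groups.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sep}]
By duality and a shift we may assume that $N'=W'=\FF_p$ and $t=0$. Working in cohomological degrees up to $s+1$, the five lemma reduces us to a one-dimensional $W$. It therefore suffices to show, for any given $s$, that
\begin{equation}\label{eq:sep}
\bigoplus_{a+b=s}\Ext^{b,0}(N)\otimes\Ext^{a,n}(\FF_p)\to\Ext^{s,n}(N)
\end{equation}
is an isomorphism whenever $n$ is divisible by $2p^c$, with $c$ large.

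Choose $e$ such that the degrees of $N$ lie strictly between $-2p^e$ and $2p^e$. Let $\Gamma$ be the kernel of $\A\to P_e$, put $T_b=\Tor_b^\Gamma(\FF_p,N)$, and consider
\[ E_2^{a,b}=\Ext^a_{P_e}(T_b,\FF_p)\Longrightarrow\Ext^{a+b}(N). \]
If $2p^e$ divides $n$, only the summand of $T_b$ in degrees divisible by $2p^e$ contributes in internal degree $n$. This summand is concentrated in degrees $\geq0$. Its part of positive degree is a submodule belonging to $\Nc_e$. Its part of degree zero is dual to $\Ext^{b,0}(N)$, because $\Gamma$ and $\A$ agree below degree $2(p-1)p^e$. By Lemma~\ref{lem:vanish} there is a $c$ such that
\[ E_2^{a,b,n}=\Ext^{b,0}(N)\otimes\Ext^{a,n}_{P_e}(\FF_p,\FF_p) \]
for $a+b\leq s$ and $n$ divisible by $2p^c$.

These classes are products of permanent cycles. So in this range they neither support nor receive differentials, and \eqref{eq:sep} is an isomorphism with $\Ext_{P_e}^{a,n}(\FF_p,\FF_p)$ in place of $\Ext^{a,n}(\FF_p)$. The special case $N=\FF_p$ shows that these two groups agree for large $c$, which proves the first assertion. For $N=\FF_p$ we may take $e=0$, and this gives the second.
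\end{proof}

\section{Self-extensions of $\Phi(k,k+p-1)$}\label{app:phi}

This appendix proves Proposition~\ref{prop:phi}. By Proposition~\ref{prop:sep} we may compute over $P_0$. We first locate the May monomials that can contribute. Attach to $h_{n,a}$ an edge from $a$ to $a+n$, and to $b_{n,a}$ an edge from $a+1$ to $a+n+1$. An edge from $v$ to $u$ then has internal degree $2(p^u-p^v)$.

\begin{Lemma}\label{lem:path}
Let $u>v$. If a nonzero monomial in the $h_{n,a}$ and $b_{n,a}$ has internal degree $2(p^u-p^v)$ and cohomological degree at most $2p-3$, then its edges form a path from $v$ to $u$.
\end{Lemma}

\begin{proof}
Let $f_a$ be the number of edges, counted with multiplicity, which start at or below $a$ and end above $a$. Put $T_a=1$ for $v\leq a<u$ and $T_a=0$ otherwise. Dividing the internal degree by $2(p-1)$ gives $\sum f_ap^a=\sum T_ap^a$. So there are carries $c_a\geq0$, almost all zero and with $c_{-1}=0$, such that
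\[ f_a+c_{a-1}=T_a+pc_a. \]
If all carries vanish, then $f=T$ and the edges form a path. If some carry is at least $2$, then at the first such $a$ one has $f_a\geq2p-1$, which is too many edges.

In the remaining case, let $c_\alpha=\dots=c_\omega=1$ be the first maximal run of nonzero carries. Then $f_{\omega+1}=0$ and $T_{\omega+1}=1$, so $T$ is nondecreasing up to $\omega+1$. Moreover
\[ f_{\alpha-1}=T_{\alpha-1},\qquad f_\alpha=T_\alpha+p,\qquad f_a=T_a+p-1\quad(\alpha<a\leq\omega). \]
The difference $f_a-f_{a-1}$ is the number of edges starting at $a$ minus the number ending at $a$. Hence at least $p$ edges start at $\alpha$. Also, every endpoint $a$ with $\alpha+2\leq a\leq\omega$ is the start of a further edge.

Choose $p$ edges starting at $\alpha$, and let $n$ be the number of their distinct endpoints. At most $n$ of these edges are exterior generators, so together they have cohomological degree at least $2p-n$. Their endpoints lie in $[\alpha+1,\omega+1]$, so there are at least $n-2$ further edges. The cohomological degree is thus at least $2p-2$, contrary to the hypothesis.
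\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:phi}]
All indices $i,j,l$ lie in $\{0,\dots,p-1\}$. For $j\geq i$ put $u_{ji}=\xi_{j-i}^{p^{k+i-1}}$, with $\xi_0=1$, and $g_{ji}=u_{ji}^p$. The triangular matrix $g$ describes the coaction on $\Phi$. Both $u$ and $g$ are multiplicative: $\Delta u_{ji}=\sum_lu_{jl}\otimes u_{li}$, and likewise for $g$.

Let $C_{ji}$ be the part of the cobar complex of $P_0$ in internal degree $2(p^{k+j}-p^{k+i})$. For $j>i$ define cochains in $C_{ji}$ by
\[ h_{ji}=[g_{ji}],\qquad b_{ji}=\frac1p\Bigl(\sum_l(u_{jl}\otimes u_{li})^p-\bigl(\sum_lu_{jl}\otimes u_{li}\bigr)^p\Bigr), \]
where the second expression is expanded over $\Z$ and then reduced mod $p$. The strictly triangular matrices $h$ and $b$ satisfy
\begin{equation}\label{eq:mc}
dh=-hh,\qquad db=-hb+bh.
\end{equation}
The first equation restates the multiplicativity of $g$. For the second, regard cochains as functions on the group scheme dual to $P_0$. Let $U$ be the matrix of Teichm\"uller lifts of the entries of $u$ to Witt vectors of length two. Then $U(\gamma)U(\gamma')-U(\gamma\gamma')$ is the Verschiebung of $b(\gamma,\gamma')$. Associativity of matrix multiplication gives
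\[ g(\gamma)b(\gamma',\gamma'')-b(\gamma\gamma',\gamma'')+b(\gamma,\gamma'\gamma'')-b(\gamma,\gamma')g(\gamma'')=0, \]
which is the second equation. The algebra $\Lambda_k$ is the cohomology of the matrix algebra $\bigoplus_{j\geq i}C_{ji}$ with respect to
\[ Dy=dy+hy-(-1)^{|y|}yh. \]

Let $\Pc=\bigoplus_{j\geq i}\Pc_{ji}$ be the path algebra on symbols $h_{ji}$ and $b_{ji}$, with the differential \eqref{eq:mc}. It maps to $\bigoplus C_{ji}$. Give $h_{ji}$ the weight $2(j-i)-1$, and give $b_{ji}$ this weight multiplied by $p$. Then the map respects the May filtration, and $d$ strictly lowers weights in $\Pc$. The leading terms of $h_{ji}$ and $b_{ji}$ represent $h_{j-i,k+i}$ and $\pm b_{j-i,k+i-1}$. Distinct paths therefore go to distinct nonzero May monomials, and the map is injective on $E_1$-terms. By Lemma~\ref{lem:path} it is bijective on $E_1$-terms in degrees $s\leq2p-3$.

Hence the cone of $\Pc_{ji}\to C_{ji}$ is acyclic in degrees $s\leq2p-3$. Filtering by $j-i$ shows the same for the twisted differential $D$. Consequently $H^s(\Pc,D)\to\Lambda_k^s$ is bijective for $s\leq2p-3$ and injective for $s=2p-2$. It remains to show that $H^\ast(\Pc,D)$ has the basis $1,b,\dots,b^{p-1}$, for then $z=b$ has the required properties.

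The differential $D$ preserves the number $n$ of edges of type $b$, and $n\leq p-1$. A path with $n$ such edges amounts to a sequence $I_0<I_1<\dots<I_n$ of nonempty subsets of $J=\{0,\dots,p-1\}$, namely the vertex sets of its segments of type $h$. The differential inserts one element into one of these sets in all admissible ways, with signs. Call this complex $\Pc(n,J)$, and put $o=\min J$.

The sequences with $I_0\neq\{o\}$ span a subcomplex. It is acyclic, because insertion of $o$ matches those with $o\notin I_0$ bijectively with those with $o\in I_0$. The quotient is $\FF_p$ if $n=0$. Otherwise it is $\Pc(n-1,J\setminus\{o\})$, shifted by two. By induction, $\Pc(n,J)$ has one-dimensional cohomology, in degree $2n$, detected by the coefficient of the sequence $\{0\}<\{1\}<\dots<\{n\}$. In the cocycle $b^n$ this coefficient is $1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adams} J.~F. Adams, \emph{On the non-existence of elements of Hopf invariant one}, Ann. of Math. 72 (1960), 20--104.

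\bibitem{BSS} T.~Barthel, T.~Schlank and N.~Stapleton, \emph{Chromatic homotopy theory is asymptotically algebraic}, Invent. Math. 220 (2020).

\bibitem{BCS} A.~Blumberg, R.~Cohen and C.~Schlichtkrull, \emph{Topological Hochschild homology of Thom spectra and the free loop space}, Geom. Topol. 14 (2010).

\bibitem{BMMS} R.~Bruner, J.~P. May, J.~McClure and M.~Steinberger, \emph{$H_\infty$ ring spectra and their applications}, Lecture Notes in Math. 1176, Springer, 1986.

\bibitem{BHS1} R.~Burklund, J.~Hahn and A.~Senger, \emph{On the boundaries of highly connected, almost closed manifolds}, Acta Math. 231 (2023).

\bibitem{BHS2} R.~Burklund, J.~Hahn and A.~Senger, \emph{Galois reconstruction of Artin--Tate $\mathbb{R}$-motivic spectra}, arXiv:2010.10325.

\bibitem{BHRS} S.~B\"uscher, F.~Hebestreit, O.~R\"ondigs and M.~Stelzer, \emph{The Arone--Goodwillie spectral sequence for $\Sigma^\infty\Omega^n$ and topological realization at odd primes}, Algebr. Geom. Topol. 13 (2013).

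\bibitem{FLS} V.~Franjou, J.~Lannes and L.~Schwartz, \emph{Autour de la cohomologie de Mac Lane des corps finis}, Invent. Math. 115 (1994).

\bibitem{GS} G.~Gaudens and L.~Schwartz, \emph{Applications depuis $K(\Z/p,2)$ et une conjecture de N.~Kuhn}, arXiv:1005.0567.

\bibitem{Jan} J.~C. Jantzen, \emph{Representations of algebraic groups}, second edition, Amer. Math. Soc., 2003.

\bibitem{Jiang} D.~Jiang, \emph{Sur la r\'ealisation des modules instables}, Algebr. Geom. Topol. 4 (2004), 151--175.

\bibitem{K95} N.~J. Kuhn, \emph{On topologically realizing modules over the Steenrod algebra}, Ann. of Math. 141 (1995), 321--347.

\bibitem{K08} N.~J. Kuhn, \emph{Topological nonrealization results via the Goodwillie tower approach to iterated loopspace homology}, Algebr. Geom. Topol. 8 (2008); arXiv:0806.3281.

\bibitem{Liu} A.~Liulevicius, \emph{The factorization of cyclic reduced powers by secondary cohomology operations}, Mem. Amer. Math. Soc. 42 (1962).

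\bibitem{Pst} P.~Pstr\k{a}gowski, \emph{Synthetic spectra and the cellular motivic category}, Invent. Math. 232 (2023).

\bibitem{Rav78} D.~C. Ravenel, \emph{The non-existence of odd primary Arf invariant elements in stable homotopy}, Math. Proc. Cambridge Philos. Soc. 83 (1978).

\bibitem{Rav} D.~C. Ravenel, \emph{Complex cobordism and stable homotopy groups of spheres}, second edition, AMS Chelsea, 2004.

\bibitem{S94} L.~Schwartz, \emph{Unstable modules over the Steenrod algebra and Sullivan's fixed point set conjecture}, University of Chicago Press, 1994.

\bibitem{S98} L.~Schwartz, \emph{\`A propos de la conjecture de non-r\'ealisation due \`a N.~Kuhn}, Invent. Math. 134 (1998), 211--227.

\bibitem{Schwede} S.~Schwede, \emph{The $p$-order of topological triangulated categories}, J. Topol. 6 (2013).

\end{thebibliography}

\end{document}
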